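\documentclass[sigplan, screen, nonacm]{acmart}
\usepackage{amsmath, amsthm, stmaryrd}
\newcommand{\dn}[1]{\llbracket #1 \rrbracket}
\newcommand{\Rl}{\mathrm{Re}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}

\begin{document}

\title{Counting and isomorphism for dependent types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{The reach of polynomial arithmetic}

\begin{abstract}
We study when isomorphism of dependent types can be decided by counting. A type is first-order if it is built from the unit type, binary sums and products, and $\Sigma$- and $\Pi$-types over the sorts of a dependently-sorted signature. We prove that two first-order types are isomorphic in every extensive locally cartesian closed category exactly when they have equally many elements in every finite structure. Their isomorphism is therefore decidable.

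This fails once types may quantify over functions. Equality of cardinalities is then not recursively enumerable, even for $\Sigma$ and $\Pi$ alone. With Booleans, isomorphism is undecidable, even between types that mention neither the empty type nor identity types.
\end{abstract}

\maketitle

\section{Introduction}

Polynomials describe constructions made of substitution, dependent product and dependent sum~\cite{gk}. Arkor and Fiore~\cite{af} show that the rules of a simple type theory are presentations of polynomials, and propose polynomials as the basis for an algebraic account of dependent sorts. Such an account raises a basic question: when do two expressions in these operations denote the same construction? In type-theoretic terms, this is the isomorphism problem for dependent types.

For simple types the problem is closely tied to arithmetic. Soloviev~\cite{sol} proved that types built from $1$, $\times$ and $\to$ are isomorphic exactly when they have the same cardinality in all finite sets. With sums, one meets Tarski's high school algebra problem. Wilkie~\cite{wilkie} found a true identity that does not follow from the usual laws. Fiore, Di Cosmo and Balat~\cite{fdb} showed that such identities lift to isomorphisms, and deduced that isomorphism is not finitely axiomatisable; see also Ilik~\cite{ilik}.

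Less is known for dependent types. For types built from $\Sigma$ alone, counting is complete by Lov\'asz's theorem on homomorphism numbers~\cite{lovasz, cv}. Brock-Nannestad and Ilik~\cite{bni} extend the high school laws to quantifiers, as a source of sound isomorphisms. Altenkirch~\cite{alt} derives Wilkie's identity from a list of isomorphisms for $\Pi$, $\Sigma$, $1$ and $2$, which he calls university algebra. He conjectures that it is both complete and decidable, and has recently treated a simply-typed case~\cite{alt26}.

We prove that counting is complete for all first-order dependent types, and that at higher order both counting and isomorphism are undecidable. In particular, the two halves of Altenkirch's conjecture cannot both hold over a signature with a binary type family.

\subsection*{Philosophy}

Let $R$ and $T$ be families indexed by two variables of a sort $V$. Write $r = R(x,y)$, $s = R(y,x)$ and $t = T(x,y)$, and put
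\begin{align*}
E &= (1+r^3)(1+s) + t(1+r^2+r^4)(1+s+s^2),\\
E' &= (1+r)(1+s^3) + t(1+r+r^2)(1+s^2+s^4).
\end{align*}
Numerically, $E/E' = q(r)/q(s)$, where $q(r) = 1-r+r^2$. So $\Pi_{x,y}E$ and $\Pi_{x,y}E'$ have the same cardinality. Yet $q(r)$ is not a type, and $E$ and $E'$ are not isomorphic. An isomorphism of the products has to move data between positions such as $(x,y)$ and $(y,x)$, with no means of ordering them or of testing whether $x = y$. It can do so by a rule that commutes with their exchange. Our proof shows that this situation is typical.

\begin{center}\em
First-order counting identities are realised by\\ symmetric local rules.
\end{center}

\noindent We treat tuples of arguments in order of size. At each size, arithmetic forces two norms to agree up to an invertible factor, and Burnside's method of marks turns this into an equivariant bijection. The invertible factor is passed on to larger tuples.

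\subsection*{Contributions}

\begin{enumerate}
\item Finite counting is complete for isomorphism of first-order types over any finite dependently-sorted signature (Theorem~\ref{thm:main}). This gives decidability and cancellation laws.
\item Equality of cardinalities is not recursively enumerable for higher-order types built from $\Sigma$ and $\Pi$ (Theorem~\ref{thm:count}).
\item With Booleans, every relation lying between isomorphism and equality of cardinalities is undecidable (Theorem~\ref{thm:iso}). So is invertibility of terms in the simply-typed $\lambda$-calculus with sums (Corollary~\ref{cor:inv}).
\end{enumerate}

First-order types have no function types in their domains, so our results do not address the isomorphism problem for all simple types with sums. We give neither a finite axiomatisation nor a complexity bound.

\subsection*{Organisation of the paper}

Section~\ref{sec:types} defines first-order types and states the completeness theorem. Section~\ref{sec:weights} extends counting to real weights. Section~\ref{sec:norms} extracts equivariant bijections from identities between norms. Section~\ref{sec:frames} introduces frames, which record the choices already made on a tuple of arguments. Section~\ref{sec:complete} proves completeness, and Section~\ref{sec:higher} proves the undecidability results.

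\section{First-order types}
\label{sec:types}

Our signatures are those of Makkai~\cite{makkai}. They are defined together with their structures.

\begin{definition}
A \emph{signature} is a finite list of sort symbols $K$, each with an \emph{arity}, which is a finite structure for the preceding symbols. A \emph{structure} is a set $M$ in which every element $v$ carries a symbol $K$ and a homomorphism $a$ from the arity of $K$ to $M$. We write $v : K(a)$. A \emph{homomorphism} $f$ satisfies $f(v) : K(fa)$.

Any pair $K(a)$ of this kind is a \emph{sort} of $M$. The structure is \emph{inhabited} if each of its sorts has an element.
\end{definition}

\begin{example}
The signature with a symbol $V$ of empty arity and a symbol $W$ of arity $(x : V, y : V)$ has directed multigraphs as its structures. Later symbols may depend on edges, and so on.
\end{example}

A \emph{context} is a finite structure, whose elements we call variables. Listing them in the order of their symbols gives a context in the usual sense. A bijective homomorphism is an isomorphism. Two extensions of a context $\Theta$ have an \emph{amalgam}, obtained by taking their new variables to be disjoint. Every homomorphism from $\Theta$ to an inhabited structure extends to any extension of $\Theta$.

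\begin{definition}
The \emph{first-order types} in a context are given by
\[ A ::= 1 \mid A + A \mid A \times A \mid \Sigma_{x : K(a)} A \mid \Pi_{x : K(a)} A, \]
where $K(a)$ is a sort of the current context. The \emph{depth} of a type is its nesting depth of $\Pi$.
\end{definition}

A sort is itself a type, namely $\Sigma_{x : K(a)} 1$. A $\Pi$-type over any $\Pi$-free domain can be expressed by currying. Until Section~\ref{sec:higher}, all types are first-order.

A \emph{model} in an extensive locally cartesian closed category $\E$ interprets each symbol by an object over the interpretation of its arity. A context $\Theta$ then denotes the object $\dn\Theta$ of homomorphisms from $\Theta$ to the model, and a type in $\Theta$ denotes an object over $\dn\Theta$. We reason about models in the internal language of $\E$. Finite structures are models in finite sets.

\begin{definition}
Two types in $\Theta$ are \emph{isomorphic} if they are isomorphic over $\dn\Theta$ in every model. They are \emph{equinumerous} if they have the same cardinality at every homomorphism from $\Theta$ to a finite structure.
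\end{definition}

Models with chosen categorical structure are the algebras of a finite essentially algebraic theory. Isomorphism in all models thus means isomorphism in the initial one, and is recursively enumerable.

\begin{theorem}[Completeness]
\label{thm:main}
For first-order types $A$ and $B$ in a context $\Theta$, the following are equivalent.
\begin{enumerate}
\item $A$ and $B$ are isomorphic.
\item $A$ and $B$ are equinumerous.
\item $A$ and $B$ have the same cardinality at every homomorphism from $\Theta$ to a finite inhabited structure.
\end{enumerate}
\end{theorem}

We write $\theta A$ for substitution along a homomorphism $\theta$, and $\Sigma_Z$ for the iterated sum over the new variables of an extension $Z \supseteq \Theta$. By distributing $\times$ and $\Sigma$ over $+$ and moving each $\Sigma$ outside products, every type has a \emph{normal form}
\begin{equation}
\label{eq:nf}
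A \cong \coprod_{a \in S} \Sigma_{Z_a} G_a .
\end{equation}
Here $S$ is finite and nonempty. Each $G_a$ is a finite, possibly empty, product of types $\Pi_y B$, with $B$ of smaller depth than $A$.

\section{Weighted counting}
\label{sec:weights}

A \emph{weighted structure} is a finite inhabited structure $M$ with a real weight $m_v > 0$ for each $v \in M$. The \emph{value} $|A|(\rho)$ of a type at $\rho : \Theta \to M$ is defined by reading $1$, $+$ and $\times$ arithmetically, and by
\begin{align*}
|\Sigma_{x : K(a)} A|(\rho) &= \textstyle\sum_{v : K(\rho a)} m_v \, |A|(\rho, v), \\
|\Pi_{x : K(a)} A|(\rho) &= \textstyle\prod_{v : K(\rho a)} |A|(\rho, v)^{m_v}.
\end{align*}
Values are positive and are preserved by~\eqref{eq:nf}. When all weights are $1$, they are cardinalities.

\begin{definition}
A \emph{covering} $\pi : (M', m') \to (M, m)$ is a homomorphism such that, for every sort $K(a)$ of $M'$ and every $v : K(\pi a)$, the elements of $K(a)$ above $v$ have total weight $m_v$. A \emph{quantity} on $\Theta$ is a real-valued function $f(M, m, \rho)$ of a weighted structure and a homomorphism $\rho : \Theta \to M$, such that $f(M', m', \rho') = f(M, m, \pi\rho')$ for all coverings $\pi$.
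\end{definition}

By induction, each $|A|$ is a quantity. Quantities admit substitution, given by $(\theta f)(\rho) = f(\rho\theta)$. We leave substitution along inclusions implicit.

\begin{lemma}
\label{lem:real}
Condition~(3) of Theorem~\ref{thm:main} implies $|A| = |B|$.
\end{lemma}
\begin{proof}
Suppose first that the weights of $M$ are integers. Build a covering $M'$ symbol by symbol, placing in each sort $K(a)$ exactly $m_v$ copies of each $v : K(\pi a)$, all of weight $1$. Every $\rho$ lifts to $M'$, so $|A|$ and $|B|$ agree at integer weights.

For fixed $M$ and $\rho$, their difference is analytic in the weights and definable in the real exponential field, which is o-minimal~\cite{omin}. A function of one variable with these properties that vanishes at all positive integers vanishes on an interval, and hence identically. Apply this to each weight in turn.
\end{proof}

Let $\Theta^{[N]}$ be obtained from $\Theta$ by going through the symbols in order and adding $N \geq 1$ new elements to every sort. It is finite and inhabited, and any group action on $\Theta$ extends to it. We write $\iota$ for inclusions.

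\begin{lemma}[Genericity]
\label{lem:generic}
Distinct quantities on $\Theta$ differ at $(\Theta^{[N]}, \iota)$, as functions of the weights, for all large $N$.
\end{lemma}
\begin{proof}
Suppose they differ at $(M, m, \rho)$, and let $N \geq |M|$. Extend $\rho$ to $\pi : \Theta^{[N]} \to M$ symbol by symbol, mapping the new elements of each sort $K(a)$ onto $K(\pi a)$. Divide $m_v$ equally among the preimages of $v$ in $K(a)$. Then $\pi$ is a covering.
\end{proof}

The next lemma is a form of Wilkie's normal form theorem~\cite{wilkie}. We derive it from Ax's theorem~\cite{ax}: if analytic functions $y_1, \dots, y_r$ on a connected open subset of $\mathbb{R}^n$ are $\mathbb{Q}$-linearly independent modulo constants, then $\mathbb{R}(y_1, \dots, y_r, e^{y_1}, \dots, e^{y_r})$ has transcendence degree at least $r$ plus the rank of their Jacobian. The letters $\mu$ and $\nu$ range over nonconstant monomials in the weights.

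\begin{lemma}
\label{lem:exp}
For each finite set $M$ there is a multiplicative group $U_M$ of positive analytic functions on $\mathbb{R}_{>0}^M$ with the following properties. Here $R_M$ is the ring generated by $U_M$ and the $m_v$.
\begin{enumerate}
\item $U_M$ is linearly independent over $\Z[m]$.
\item If $f \in R_M$ is positive, then $f^\mu \in U_M$.
\item Let $\prod_\mu f_\mu^{\,\mu} = 1$ be a finite product, where each $f_\mu$ is a quotient of positive elements of $R_M$. Then $f_\mu \in U_M$ for every $\mu$ of least degree in the product.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct sets $\emptyset = P_{-1} \subseteq P_0 \subseteq \cdots$ of positive functions such that:
\begin{quote}
$(*_d)$ the $m_v$, the $p^\mu$ for $p \in P_d$, and the $\log p$ for nonconstant $p \in P_d$ are algebraically independent over $\mathbb{R}$.
\end{quote}
Given $(*_{d-1})$, the ring $R_d = \Z[m][p^{\pm\mu} : p \in P_{d-1}]$ is a Laurent polynomial ring, so has unique factorisation. Elements of $P_{d-1}$ remain pairwise non-associate primes in it. Extend $P_{d-1}$ to a set $P_d$ containing one positive representative of each prime of $R_d$ that has no zeros. We take the $m_v$ to lie in $P_0$.

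Let $Y$ be a finite set of functions of the forms $\mu \log p$, and $\log p$ with $p$ nonconstant, where $p \in P_d$. Enlarge $Y$ so that it contains every $\log m_v$, contains $\log p$ whenever it contains $\mu \log p$ with $p$ nonconstant, and contains $\nu \log q$ whenever it contains $\log p$ and $q^\nu$ occurs in $p$. The field $\mathbb{R}(Y, e^Y)$ is then generated by the $m_v$ and one function for each member of $Y$, namely $p^\mu$ or $\log p$. The Jacobian has rank $|M|$. By Ax's theorem these generators are algebraically independent, provided that $Y$ is $\mathbb{Q}$-linearly independent modulo constants. We check this in two stages.

First allow $\mu \log p$ only for $p \in P_{d-1}$. An integer linear relation exponentiates to $u \prod p^{e_p} = c$, where $u$ is a Laurent monomial in the $q^\nu$, the $p$ are nonconstant, and $c$ is real. Comparing coefficients shows that $c$ is rational, and unique factorisation shows that the relation is trivial. In particular, the $\log p$ for nonconstant $p \in P_d$ are algebraically independent over $\mathbb{R}(m)$.

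Now allow all $\mu \log p$. By the first stage, a relation can involve only constant primes $p$. It is trivial because the logarithms of rational primes are linearly independent over $\mathbb{Q}$. This proves $(*_d)$.

Let $U_M$ be the free abelian group on all the $p^\mu$. Property~(1) follows at once. A positive element of $R_M$ has no prime factor with a zero, so it has the form $u \prod p^{e_p}$ with $u \in U_M$. Since $(q^\nu)^\mu = q^{\nu\mu}$, property~(2) follows. For~(3), write $f_\mu = u_\mu \prod p^{e_{\mu,p}}$. When $\mu$ has least degree, the exponent of $p^\mu$ in the whole product is $e_{\mu,p}$, which must therefore vanish.
\end{proof}

\begin{definition}
A quantity $u$ is a \emph{unit} if the function $m \mapsto u(M, m, \rho)$ lies in $U_M$ for all $M$ and $\rho$.
\end{definition}

Units form a group and are stable under substitution. By induction, each $|A|$ is a positive element of $R_M$ at every $(M, \rho)$, and each $|\Pi_y B|$ is a unit.

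\section{Monomials and norms}
\label{sec:norms}

Fix a context $\Theta$ and a group $L$ of its automorphisms.

\begin{definition}
An \emph{$L$-monomial} is a pair $(Z, u)$, where $Z \supseteq \Theta$ is a context with an action of $L$ extending that on $\Theta$, and $u$ is an $L$-invariant unit on $Z$. An isomorphism of $L$-monomials is an equivariant isomorphism of contexts that fixes $\Theta$ and preserves the unit.
\end{definition}

We multiply monomials by amalgamating their contexts and multiplying their units. Let $\Lambda_L$ be the integral monoid ring on their isomorphism classes.

Let $T$ be a weighted structure with an action of $L$, not required to preserve weights, and let $\rho : \Theta \to T$ be equivariant. The \emph{value} of $(Z, u)$ at $\rho$ is
\[ \sum_{\sigma} \Big( \prod_{z \in Z \setminus \Theta} m_{\sigma z} \Big) u(\sigma), \]
summed over the equivariant extensions $\sigma : Z \to T$ of $\rho$. This defines a ring homomorphism $\Lambda_L \to \mathbb{R}$. The following argument adapts that of Lov\'asz~\cite{lovasz}.

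\begin{lemma}
\label{lem:indep}
An element of $\Lambda_L$ is determined by its values.
\end{lemma}
\begin{proof}
Suppose that $\sum_i c_i (Z_i, u_i)$ has all values zero, where the monomials are pairwise non-isomorphic. Evaluate it at the inclusion of $\Theta$ in $T = Z_1^{[N]}$. By Lemma~\ref{lem:exp}(1), we may compare the coefficients of $\prod_{z \in Z_1 \setminus \Theta} m_z$. The contributing maps $\sigma$ are exactly the equivariant isomorphisms $\theta : Z_i \to Z_1$ fixing $\Theta$. So $\sum_{i, \theta} c_i \, (\theta u_i)(\iota) = 0$.

For large $N$, distinct quantities $\theta u_i$ give distinct elements of $U_T$, by Lemma~\ref{lem:generic}. We have $\theta u_i = u_1$ only when $i = 1$, and this holds for at least one $\theta$. Hence $c_1 = 0$, and likewise for every $c_i$.
\end{proof}

Taking $L$ trivial, the normal form~\eqref{eq:nf} gives an element $[A] = \sum_a (Z_a, |G_a|)$ of $\Lambda_1$, whose value is $|A|$.

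Now let $H$ be a group of automorphisms of $\Theta$, and let $F$ be a type with normal form $\coprod_{a \in S} \Sigma_{Z_a} G_a$. Its \emph{norm} is
\[ \Nm F = \prod_{h \in H} hF. \]
This is an instance of the multiplicative transfer studied by Tambara~\cite{tambara}. The summands of $\Nm F$ are indexed by the functions $\alpha : H \to S$. The context $Z_\alpha$ is the amalgam of one copy of $Z_{\alpha(h)}$ for each $h$, attached to $\Theta$ along $h$. The unit $u_\alpha$ is the product of the corresponding copies of $|G_{\alpha(h)}|$.

For $g \in H$, put $(g\alpha)(h) = \alpha(g^{-1}h)$. Then $g$ extends to an isomorphism $Z_\alpha \to Z_{g\alpha}$, which sends copy $h$ to copy $gh$ and carries $u_\alpha$ to $u_{g\alpha}$. We use primes for the same data attached to a second type $F'$.

\begin{proposition}[Matching]
\label{prop:match}
Suppose that $|\Nm F| = w \, |\Nm F'|$ for a unit $w$. Then there are an equivariant bijection $\alpha \mapsto \alpha'$ between summands and isomorphisms $\theta_\alpha : Z'_{\alpha'} \to Z_\alpha$ fixing $\Theta$, such that
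\[ \theta_{g\alpha} \, g = g \, \theta_\alpha
\qquad\text{and}\qquad
u_\alpha = w \cdot \theta_\alpha u'_{\alpha'} . \]
\end{proposition}
\begin{proof}
Both norms have $H$-invariant values, so $w$ is $H$-invariant. Regard it as the monomial $(\Theta, w)$. By Lemma~\ref{lem:indep}, $[\Nm F] = w [\Nm F']$.

For a subgroup $L \leq H$, each summand fixed by $L$ is an $L$-monomial. Let $X_L, X'_L \in \Lambda_L$ be the sums of these \emph{marks} on the two sides. We claim that $X_L = w X'_L$.

Let $\varphi : \Lambda_1 \to \Lambda_L$ send a monomial $x$ to the product of its translates $lx$ for $l \in L$, with $L$ permuting the factors. This is a ring homomorphism. It satisfies $\varphi(lx) = \varphi(x)$ and $\varphi(w) = w^{|L|}$. A function $\alpha$ is fixed by $L$ exactly when it is constant on the cosets $Lh$, so $X_L = \prod_{Lh} \varphi[hF]$. Therefore
\[ X_L^{|L|} = \varphi[\Nm F] = w^{|L|} \varphi[\Nm F'] = (w X'_L)^{|L|} . \]
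The values of $X_L$ and $wX'_L$ are nonnegative, so they agree. Lemma~\ref{lem:indep} gives the claim.

Among the summands on both sides, choose one whose stabiliser $L$ has greatest order. By symmetry, say it is a summand $\alpha$ of $\Nm F$. By the claim, there are a summand $\beta$ of $\Nm F'$ fixed by $L$ and an isomorphism of $L$-monomials $\theta : (Z'_\beta, w u'_\beta) \to (Z_\alpha, u_\alpha)$. By maximality, the stabiliser of $\beta$ is exactly $L$. So we may put $(g\alpha)' = g\beta$ and $\theta_{g\alpha} = g \theta g^{-1}$.

These two orbits contribute equally to the claimed identity for every subgroup. Remove them and repeat.
\end{proof}

\section{Frames}
\label{sec:frames}

An element of $\Pi_x \coprod_a \Sigma_{Z_a} G_a$ begins by choosing a summand and witnesses for every $x$. Altenkirch~\cite{alt} uses this decomposition to derive Wilkie's identity. We shall iterate it. Later sorts may depend on earlier witnesses, so we need to keep a record of the choices.

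Fix a context $\Gamma$. In this section and the next, contexts contain $\Gamma$, structures come with a homomorphism from $\Gamma$, and homomorphisms respect these. The following notions are defined together, by recursion on the number of symbols.

\begin{definition}
A \emph{choice signature} is a finite list of symbols $c$. Each has a frame $\Theta_c$ for the preceding symbols, and a finite nonempty family of extensions $Z_{c,a} \supseteq \Theta_c$.

A \emph{partial expansion} of a structure $M$ assigns a \emph{choice} to some of the realisations $e$ of each $\Theta_c$ in $M$. A choice is an index $a$ and an extension $e^+ : Z_{c,a} \to M$ of $e$. It is an \emph{expansion} if every realisation has a choice.

A \emph{realisation} is a homomorphism $\rho$ between partially expanded structures that preserves choices: if $(a, e^+)$ is chosen at $e$, then $(a, \rho e^+)$ is chosen at $\rho e$.

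A \emph{preframe} is a partially expanded context $\Theta$ with a set $I \subseteq \Theta \setminus \Gamma$ of \emph{marked} variables, subject to two conditions.
\begin{itemize}
\item Choices are made only at \emph{linear} realisations, meaning those that send marked variables injectively to marked variables.
\item The \emph{witnesses} $e^+(z)$, for $z \in Z_{c,a} \setminus \Theta_c$, are pairwise distinct, and are exactly the unmarked variables outside $\Gamma$.
\end{itemize}
It is a \emph{frame} if every linear realisation of every $\Theta_c$ has a choice. Its \emph{size} is $|I|$.
\end{definition}

Expansions make sense for a model in $\E$ with a point of $\dn\Gamma$. The realisations of a preframe form a subobject $\Rl(\Theta) \subseteq \dn\Theta$, defined by finite limits. Each symbol $c$ is interpreted by a map $\Rl(\Theta_c) \to \coprod_a \dn{Z_{c,a}}$ over $\dn{\Theta_c}$.

\begin{lemma}
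\label{lem:frames}
Fix a choice signature.
\begin{enumerate}
\item A realisation of a preframe is determined by its values on marked variables.
\item A linear realisation between frames of equal size is an isomorphism of frames.
\item Let $\Theta$ be a frame contained in an inhabited structure $M$. Its choices extend to an expansion of $M$ in which every realisation of a frame that sends marked variables injectively into $I$ is a linear realisation in $\Theta$.
\item For each preframe $\Theta$ there are finitely many frames $\Theta_i \supseteq \Theta$, with the same marked variables, such that restriction gives $\coprod_i \Rl(\Theta_i) \cong \Rl(\Theta)$ in every expanded model.
\end{enumerate}
\end{lemma}
\begin{proof}
The first three parts are inductions along the list of symbols.

(1) Consider a witness chosen at $e$. The values of $\rho$ on marked variables determine those of $\rho e$, and hence $\rho e$ by induction. The choice at $\rho e$ determines the image of the witness.

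(2) The realisation $\rho$ is bijective on marked variables, and sends witnesses of each symbol to witnesses of that symbol. Suppose that composition with $\rho$ is a bijection on linear realisations of $\Theta_b$ for all $b$ preceding $c$. Since both sides are frames, $\rho$ is then bijective on the choices and witnesses of those symbols. A linear realisation of $\Theta_c$ involves only these, the marked variables and $\Gamma$. So composition with $\rho$ is also a bijection for $c$.

(3) By induction, a realisation of $\Theta_c$ in $M$ that sends marked variables injectively into $I$ is a linear realisation in $\Theta$. Use the choice of $\Theta$ there. Elsewhere choose arbitrarily, which is possible because $M$ is inhabited. A realisation of a frame as in the statement then sends witnesses to witnesses of $\Theta$ and preserves choices.

(4) Suppose that a linear realisation $e$ of $\Theta_c$ has no choice. For each $a$, form a preframe by attaching a fresh copy of $Z_{c,a}$ along $e$ and recording it as the choice. Then $\Rl(\Theta)$ is the coproduct of their objects of realisations. Repeat. The process stops because, by~(1), each injection of marked variables supports at most one realisation of each $\Theta_c$.
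\end{proof}

\begin{definition}
A \emph{product} $\bP$ is a finite family of \emph{factors} $(\Theta_j, F_j)$, where $\Theta_j$ is a frame of positive size and $F_j$ is a type in $\Theta_j$. Its interpretation in an expanded model, and its value in an expanded weighted structure, are
\begin{align*}
\dn\bP &= \prod_j \Pi_{\rho \in \Rl(\Theta_j)} F_j(\rho), \\
|\bP| &= \prod_j \prod_{\rho \in \Rl(\Theta_j)} |F_j|(\rho)^{m(\rho)} .
\end{align*}
Here $m(\rho)$ is the product of the weights $m_{\rho y}$ over the marked variables $y$. The \emph{height} of a factor is the size of its frame plus the depth of its type.
\end{definition}

The following operations preserve interpretations and values.
\begin{itemize}
\item Factors with isomorphic frames may be merged by multiplying their types, and a product type may be split into factors.
\item A preframe may be used in place of a frame, and then replaced by frames using Lemma~\ref{lem:frames}(4).
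\item A factor $(\Theta, \Pi_y B)$ may be replaced by $(\Theta \cup \{y\}, B)$, with $y$ marked.
\end{itemize}
None of them increases the greatest height.

\section{Completeness}
\label{sec:complete}

Call products $\bP$ and $\bP'$ \emph{balanced} if $|\bP| = |\bP'|$ in every expanded weighted structure. Let $\Theta$ be a frame of least size occurring in either of them. After merging factors, and inserting $(\Theta, 1)$ if necessary, we may write
\begin{equation}
\label{eq:split}
\bP = (\Theta, F) \cdot \bP_0, \qquad \bP' = (\Theta, F') \cdot \bP'_0 ,
\end{equation}
where no frame in $\bP_0$ or $\bP'_0$ is isomorphic to $\Theta$. Norms are taken over the automorphism group $H$ of the frame $\Theta$.

\begin{lemma}
\label{lem:unit}
If $\bP$ and $\bP'$ are balanced, then $w = |\Nm F| / |\Nm F'|$ is a unit.
\end{lemma}
\begin{proof}
Choose a summand $\alpha$ of $\Nm F$. Let $M = Z_\alpha^{[N]}$, expanded as in Lemma~\ref{lem:frames}(3) for the frame $\Theta$. Group the factors of $|\bP|/|\bP'| = 1$ according to their exponents, to obtain $\prod_\mu f_\mu^{\,\mu} = 1$.

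The monomial $\mu_0 = \prod_{y \in I} m_y$ has least degree. A realisation with exponent $\mu_0$ sends its marked variables bijectively onto $I$, so it is an isomorphism onto $\Theta$ by Lemma~\ref{lem:frames}(2,3). These realisations are thus exactly the elements of $H$, in the two displayed factors of~\eqref{eq:split}. Hence $f_{\mu_0} = w(\iota)$, which lies in $U_M$ by Lemma~\ref{lem:exp}(3).

Now expand both sides of $|\Nm F|(\iota) = w(\iota) \, |\Nm F'|(\iota)$. All coefficients are positive, and the left side contains the term
\[ \Big( \prod_{z \in Z_\alpha \setminus \Theta} m_z \Big) u_\alpha(\iota) . \]
By Lemma~\ref{lem:exp}(1), the same term occurs on the right. So there are a summand $\beta$ and an isomorphism $\theta : Z'_\beta \to Z_\alpha$ fixing $\Theta$ such that $u_\alpha(\iota) = w(\iota) \, (\theta u'_\beta)(\iota)$.

There are only finitely many pairs $(\beta, \theta)$. For large $N$, Lemma~\ref{lem:generic} therefore gives $w = u_\alpha / \theta u'_\beta$ as quantities on $Z_\alpha$. Every homomorphism from $\Theta$ to an inhabited structure extends to $Z_\alpha$, so $w$ is a unit on $\Theta$.
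\end{proof}

\begin{proposition}
\label{prop:balanced}
Balanced products have isomorphic interpretations in every expanded model.
\end{proposition}
\begin{proof}
Fix a bound $D$ on heights. If there are no factors, there is nothing to prove. Otherwise let $k \leq D$ be the least size of a frame, and let $n$ be the number of isomorphism classes of frames of size $k$ that occur. We argue by lexicographic induction on $(D-k, n)$, for all choice signatures and models at once. Write the products as in~\eqref{eq:split}. Lemma~\ref{lem:unit} and Proposition~\ref{prop:match} give a matching $(\alpha', \theta_\alpha)$.

\paragraph{Matching the choices}
Consider the objects of choice functions
\[ C = \Pi_{\rho \in \Rl(\Theta)} \coprod_a \dn{Z_a}_\rho ,
\qquad
C' = \Pi_{\rho \in \Rl(\Theta)} \coprod_b \dn{Z'_b}_\rho , \]
where subscripts denote fibres. For $s \in C$, put $\Nm s(\rho) = (s(\rho h))_{h \in H}$. This is an element $(\alpha, \rho^+)$ of $\coprod_\alpha \dn{Z_\alpha}$ over $\rho$.

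The group $H$ acts on this coproduct by $(\alpha, \rho^+) g = (g^{-1}\alpha, \rho^+ g)$. The map $s \mapsto \Nm s$ identifies $C$ with the object of equivariant sections over $\Rl(\Theta)$. Its inverse takes the component at $1 \in H$. The same holds for $C'$. The matching is an equivariant isomorphism of the two coproducts over $\dn\Theta$. It therefore induces $\Psi : C \cong C'$, characterised by
\begin{equation}
\label{eq:psi}
\Nm s(\rho) = (\alpha, \rho^+) \implies \Nm(\Psi s)(\rho) = (\alpha', \rho^+ \theta_\alpha).
\end{equation}
This construction does not require $H$ to act freely on realisations, and makes no equality test.

\paragraph{The remaining products}
Extend the choice signature by a symbol with frame $\Theta$ and extensions $Z_a$. Interpreting this symbol amounts to giving $s \in C$. By Lemma~\ref{lem:frames}(2), each $Z_\alpha$ is a frame for the extended signature, with copy $h$ recorded as the choice at $h$. Moreover $\Rl(\Theta) \cong \coprod_\alpha \Rl(Z_\alpha)$. Put
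\begin{align*}
\bQ &= (Z_\alpha, G_{\alpha(1)})_\alpha \cdot \bP_0 , \\
\bQ' &= (Z_\alpha, \theta_\alpha G'_{\alpha'(1)})_\alpha \cdot \bP'_0 ,
\end{align*}
reading $G$ and $G'$ in the copies indexed by $1$. Distributivity of $\Pi$ over $\Sigma$ gives
\begin{equation}
\label{eq:dist}
\dn\bP \cong \Sigma_{s \in C} \dn\bQ , \qquad \dn{\bP'} \cong \Sigma_{s \in C} \dn{\bQ'} ,
\end{equation}
where the second isomorphism uses $\Psi$ and~\eqref{eq:psi}.

\paragraph{They are balanced}
Take a weighted structure expanded for the extended signature, with new choice function $s$. For $\rho \in \Rl(\Theta)$, let $q(\rho)$ be the value of the type $G_a$ selected by $s(\rho)$, at the selected witnesses. Define $q'(\rho)$ in the same way from $\Psi s$. If $\Nm s(\rho) = (\alpha, \rho^+)$, then~\eqref{eq:psi} gives
\[ \prod_h \frac{q(\rho h)}{q'(\rho h)}
= \frac{u_\alpha(\rho^+)}{(\theta_\alpha u'_{\alpha'})(\rho^+)}
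= w(\rho)
= \prod_h \frac{|F|(\rho h)}{|F'|(\rho h)} . \]
So $t = (q/q') / (|F|/|F'|)$ satisfies $\prod_h t(\rho h) = 1$. Each $h$ permutes $\Rl(\Theta)$ and preserves $m(\rho)$. Hence the positive number $\prod_\rho t(\rho)^{m(\rho)}$ has $|H|$-th power $1$, and so equals $1$. This number is the quotient of $|\bQ|/|\bQ'|$ by $|\bP|/|\bP'| = 1$.

\paragraph{The induction applies}
The types $G_a$ and $G'_b$ are products of $\Pi$-types. The new factors can thus be replaced by factors of size $k+1$ and height at most $D$. The frames of size $k$ in $\bP_0$ and $\bP'_0$ admit no linear realisation of $\Theta$, by Lemma~\ref{lem:frames}(2), so they remain frames. The larger ones become preframes, which are replaced without change of size.

Thus the class of $\Theta$ has disappeared, and no new class of size at most $k$ has appeared. Apply the induction hypothesis in the slice $\E/C$, with the generic choice function. It gives $\dn\bQ \cong \dn{\bQ'}$ over $C$, and~\eqref{eq:dist} completes the proof.
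\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $(1) \Rightarrow (2) \Rightarrow (3)$ are immediate. Assume~(3). By Lemmas~\ref{lem:real} and~\ref{lem:indep}, $[A] = [B]$. We may therefore identify the summands of the two normal forms, so that
\[ A \cong \coprod_a \Sigma_{Z_a} G_a, \qquad B \cong \coprod_a \Sigma_{Z_a} G'_a, \qquad |G_a| = |G'_a| . \]
For each $a$, take $\Gamma = Z_a$ and the empty choice signature. Then $G_a$ and $G'_a$ are balanced products over frames of size one. Proposition~\ref{prop:balanced}, applied in $\E/\dn{Z_a}$, makes them isomorphic. Summing gives $A \cong B$.
\end{proof}

\begin{corollary}
Isomorphism of first-order types is decidable, uniformly in the signature.
\end{corollary}
\begin{proof}
Search in parallel for an isomorphism in the initial model and for a finite structure in which the cardinalities differ. Exactly one search succeeds.
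\end{proof}

\begin{corollary}[Cancellation]
Let $A$, $B$ and $C$ be first-order types and let $K$ be a sort, all in the same context. If $A + C \cong B + C$, or $A \times C \cong B \times C$, or $(K \to A) \cong (K \to B)$, then $A \cong B$.
\end{corollary}
\begin{proof}
In a finite inhabited structure, all of these types have positive cardinality. So each hypothesis implies condition~(3).
\end{proof}

\section{Higher-order types}
\label{sec:higher}

We now allow $\Sigma$ and $\Pi$ to range over arbitrary types, and sorts to take arbitrary terms as arguments. Isomorphism and equinumerosity are defined as before. Throughout, the signature has one sort $V$ and one family $W(x,y)$ on $V \times V$. Completeness already fails for very small types.

\begin{example}
The types
\[ \Sigma_{f : V \to V} \Sigma_{x : V} W(fx, fx)
\quad\text{and}\quad
\Sigma_{f : V \to V} \Sigma_{x : V} W(x, x) \]
are equinumerous: if $|V| = n$, both have $n^n \sum_v |W(v,v)|$ elements.

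In the arrow category of sets, let $V$ be the surjection from $\{a,b,c\}$ that identifies only $a$ and $b$. Let $W$ be the subobject given by the point $(c,c)$. There are $15$ endomorphisms of $V$, and $11$ pairs $(f,x)$ with $fx = c$. The two types have $11$ and $15$ global elements, so they are not isomorphic.
\end{example}

Both undecidability results use one construction. For closed simply-typed terms $s, t : Y \to T$, put
\[ \mathrm{Eq}(s,t) = \Sigma_{y : Y} \Sigma_{r : T \to V} W\big(r(sy), r(ty)\big) . \]

\begin{lemma}
\label{lem:eq}
Let $s, t, s', t' : Y \to T$. Consider a finite set $V$ of size $n \geq 1$. Let $c$ be the number of $y$ with $sy = ty$, and define $c'$ likewise. If $c = c'$, then $\mathrm{Eq}(s,t)$ and $\mathrm{Eq}(s',t')$ have equal cardinality for every finite $W$. For $n \geq 2$ the converse holds.
\end{lemma}
\begin{proof}
Let $\delta$ and $\epsilon$ be the averages of $|W(v,v')|$ over the diagonal and over all pairs, respectively. Summing over $r$ first gives
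\[ |\mathrm{Eq}(s,t)| = n^{|T|} \big( c\,\delta + (|Y| - c)\,\epsilon \big) . \]
When $n \geq 2$, we may choose $W$ with $\delta \neq \epsilon$.
\end{proof}

\begin{theorem}
\label{thm:count}
Equinumerosity of closed types built from $V$, $W$, $\Sigma$ and $\Pi$ is not recursively enumerable. Hence no effective axiomatisation captures it.
\end{theorem}
\begin{proof}
By a theorem of Gurevich~\cite{gur}, it is undecidable whether an implication $u_1 = v_1 \wedge \dots \wedge u_l = v_l \Rightarrow u = v$ between words in $k \geq 1$ variables holds in all finite semigroups. Put
\[ Y = (V \to V \to V) \times V^k, \qquad T = V^3 \to V^{l+2} . \]
An element of $Y$ is a binary operation with values for the variables. Let $s$ and $t$ list the left and right sides of associativity, of the $l$ hypotheses, and of associativity again. The argument in $V^3$ supplies the variables of associativity. Define $s'$ and $t'$ in the same way, with $u = v$ in the last place.

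Then $c = c'$ exactly when the implication holds in all semigroups on $V$. This is automatic for $n = 1$, and both types are empty for $n = 0$. By Lemma~\ref{lem:eq}, $\mathrm{Eq}(s,t)$ and $\mathrm{Eq}(s',t')$ are equinumerous exactly when the implication holds in all finite semigroups. Equinumerosity is therefore undecidable. Its complement is recursively enumerable, so it is not.
\end{proof}

For isomorphism we use the theorem of Gurevich and Koryakov~\cite{gkor}: the finite sets of Wang tiles that cannot tile the plane are recursively inseparable from those that tile it periodically. The idea of adding bits along a path that stops at a tiling error comes from Kari's work on reversible cellular automata~\cite{kari}. Here the path runs through a function space.

\begin{lemma}
\label{lem:tiles}
From a nonempty finite set $D$ of Wang tiles one can compute a simple type $X$ over $V$, built with $1$, $+$, $\times$ and $\to$, and a closed term $h : X \to X$ such that:
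\begin{enumerate}
\item if $D$ cannot tile the plane, then $h$ is invertible in every bicartesian closed category;
\item if $D$ tiles the plane periodically, then $h$ is not injective for some finite set $V$ with at least two elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $D$ as a finite sum of copies of $1$, and $2 = 1+1$ as the Booleans. Put $S = V \times V \to 2$ and
\[ X = (V \to V) \times V \times (V \times V \to D) \times (S \to 2) . \]
Given $(\sigma, o, g, d) : X$, let $\mathit{ok}(x,y)$ say that the tile $g(x,y)$ matches $g(\sigma x, y)$ on its right and $g(x, \sigma y)$ above it. For $p : S$, define
\begin{align*}
(\Phi p)(x,y) &= \mathit{ok}(x,y) \wedge p(\sigma x, y) \wedge p(x, \sigma y), \\
(\Delta d)(p) &= p(o,o) \wedge d(\Phi p), \\
h(\sigma, o, g, d) &= (\sigma, o, g, d \oplus \Delta d),
\end{align*}
where $\oplus$ is pointwise exclusive or. The operator $\Delta$ preserves $\oplus$.

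(1) The term $(\Delta^{k+1} d)(p)$ is a conjunction that includes $(\Phi^k p)(o,o)$. It therefore includes $\mathit{ok}(\sigma^i o, \sigma^j o)$ for all $i + j < k$. By compactness, for some $k$ no assignment of tiles satisfies all these conditions. Their conjunction is then identically false as a function of finitely many arguments in $D$, and this identity holds in every bicartesian closed category. So $\Delta^{k+1} = 0$, and $d \mapsto \bigoplus_{i \leq k} \Delta^i d$ gives an inverse to $h$.

(2) Let $g$ be a tiling of the torus $(\Z/n)^2$ with $n \geq 2$. Take $V = \Z/n$, $\sigma x = x+1$ and $o = 0$. Then $\Phi p$ is constantly true exactly when $p$ is. Let $d$ be the indicator of this one element of $S$. Then $\Delta d = d$, so $h$ identifies $(\sigma, o, g, d)$ with $(\sigma, o, g, 0)$.
\end{proof}

\begin{theorem}
\label{thm:iso}
Consider closed types built from $V$, $W$, $1$, $+$, $\Sigma$ and $\Pi$. No decidable relation on these types contains isomorphism and is contained in equinumerosity. In particular, isomorphism is undecidable.
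\end{theorem}
\begin{proof}
Given $D$, take $X$ and $h$ from Lemma~\ref{lem:tiles}, and let $\pi_1, \pi_2 : X \times X \to X$ be the projections. Compare $\mathrm{Eq}(h\pi_1, h\pi_2)$ with $\mathrm{Eq}(\pi_1, \pi_2)$.

If $D$ cannot tile the plane, reindexing along the isomorphism $h \times h$ shows that these types are isomorphic. If $D$ tiles it periodically, then for some finite $V$ with $|V| \geq 2$ there are more than $|X|$ pairs with $hx = hx'$. By Lemma~\ref{lem:eq}, the types are then not equinumerous. A relation as in the statement would separate the two classes of tile sets.
\end{proof}

The same lemma has a consequence for simple type theory. In the pure $\lambda$-calculus, the invertible normal forms have an explicit syntactic description, due to Dezani-Ciancaglini~\cite{dezani}. With sums, no decidable description exists.

\begin{corollary}
\label{cor:inv}
It is undecidable whether a morphism of the free bicartesian closed category on one object is invertible.
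\end{corollary}
\begin{proof}
The term $h$ is invertible in case~(1) of Lemma~\ref{lem:tiles}. It is not invertible in case~(2), since its interpretation in finite sets is not injective.
\end{proof}

\end{document}
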